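# Diversity on real trees: sharp exclusion radii and a logarithmic law for the Brownian tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouafia proved that the support of the diversity-maximizing measure of a compact ℝ-tree contains no branch point. He asked whether this measure is carried by the leaves when branch points are dense. We find the optimal excluded radius around a branch point, prove a converse, and identify the measure on the skeleton. We characterize the trees whose measure is carried by the leaves at every scale, and answer the question in the negative. For the Brownian tree and all stable trees, the support is a Cantor set of leaves. Its covering number at scale ε is asymptotic to 2·dim(T)·|T|₊·log(1/ε), where |T|₊ is the maximum diversity.

## 1. Introduction

Let $(X,d)$ be a compact ℝ-tree with more than one point. Write $\mathrm{Sk}$ for its skeleton (the complement of the leaves) and $\lambda$ for its length measure. The *diversity-maximizing measure* $\mu$ is the unique probability measure minimizing $\iint e^{-d(x,y)}\mu(dx)\mu(dy)$. The reciprocal of the minimum is the *maximum diversity* $|X|_+$ [LR, M]. Put

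$$w=|X|_+\,\mu,\qquad u(x)=\int e^{-d(x,y)}w(dy),\qquad S=\operatorname{supp}\mu,\qquad K=\{u=1\}.$$

Then $u\ge1$ and $S\subseteq K$. A subscript $t$ denotes the same objects for $tX=(X,td)$.

### Previous results

Meckes [M] showed that the growth of $|tX|_+$ determines the Minkowski dimensions of $X$. Bouafia [B, Theorem 3] proved that $X$ has magnitude $1+\lambda(X)/2$, which bounds $|X|_+$ from above. His main result on $\mu$ is:

> **[B, Theorem 5].** No branch point belongs to $S$.

To my knowledge this is the strongest previous result on $S$ for general ℝ-trees. It gives no bound on the distance from a branch point to $S$, and for the Brownian tree it shows that $S$ is meagre. The open problem in [B, Section 5] asks whether $\mu(\mathrm{Sk})=0$ whenever branch points are dense. A positive answer is expected there.

### New results

For a branch point $b$, let $\tau(b)>0$ be the largest $h$ such that three components of $X\setminus\{b\}$ contain a point at distance $h$ from $b$. With $\hat h=\min(h,\log\sqrt2)$, set

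$$R_0(h)=\log\frac{3}{e^{\hat h}+2e^{-\hat h}},\qquad R_1(h)=-\hat h-\log\Big(1-\sqrt{\tfrac{1-e^{-2\hat h}}2}\Big),\qquad R_2(h)=\operatorname{arcosh}(e^h).$$

These functions are positive and nondecreasing. As $h\to0$ they are asymptotic to $h/3$, $\sqrt h$ and $\sqrt{2h}$ respectively.

**Theorem A.**

- (a) If $x\in K$, then $d(x,b)\ge R_0(\tau(b))$ for every branch point $b$.
- (b) If $x\in K\cap \mathrm{Sk}$, then $d(x,b)\ge R_1(\tau(b))$ for every branch point $b$.
- (c) If $x\in\mathrm{Sk}$ and $d(x,b)\ge R_2(\tau(b))$ for every branch point $b$, then $x\in K$.
- (d) $w|_{\mathrm{Sk}}=\frac12\lambda|_K=\frac12\lambda|_S$.

At no $h>0$ can $R_0(h)$ or $R_1(h)$ be increased, even if $K$ is replaced by $S$. At no $h>0$ can $R_2(h)$ be decreased.

Part (a) already contains Bouafia's theorem. The next theorem gives an exact criterion for concentration on the leaves. Let

$$\mathrm{Bad}=\Big\{x\in \mathrm{Sk}:\ \inf_{b\text{ branch point}}\ d(x,b)^2/\tau(b)>0\Big\}.$$

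**Theorem B.** The measures $w_t$ and the sets $S_t$, $K_t$ are nondecreasing in $t$, and $\mathrm{Sk}\cap\bigcup_tK_t=\mathrm{Bad}$. Consequently, $\mu_t(\mathrm{Sk})=0$ for all $t>0$ if and only if $\lambda(\mathrm{Bad})=0$.

**Corollary C.** There are compact ℝ-trees with dense branch points for which $\mu(\mathrm{Sk})$ is arbitrarily close to $1$. So Bouafia's question has a negative answer.

Now let $T$ be the $\alpha$-stable tree, $1<\alpha\le2$, conditioned on its height or on its mass. The case $\alpha=2$ is Aldous's Brownian tree. The Hausdorff dimension of $T$ is $D=\alpha/(\alpha-1)$ [DL].

Decompose $T$ into *bars*. The first bar joins the root to the farthest point. Each component of the complement of this bar is decomposed in the same way, from its point of attachment. The far end of a bar is its *tip*. Let $\operatorname{cov}(S,\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$ that cover $S$.

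**Theorem D.** Almost surely, the following hold for all $t>0$ simultaneously.

- (a) $\mu_t$ has no atoms, and $S_t$ is a Cantor set consisting only of leaves.
- (b) The set $S_t$ has Minkowski dimension zero. More precisely,
$$\lim_{\varepsilon\to0}\frac{\operatorname{cov}(S_t,\varepsilon)}{\log(1/\varepsilon)}=2D\,|tT|_+ .$$
- (c) The uniform distribution on those tips of bars longer than $\varepsilon$ that lie in $S_t$ converges weakly to $\mu_t$ as $\varepsilon\to0$.

For the Brownian tree, the limit in (b) is $4|tT|_+$.

## 2. Potentials on trees

Write $Z\sigma(x)=\int e^{-d(x,y)}\sigma(dy)$. For a nonempty compact $E\subseteq X$, let $\mu_E$ be its diversity-maximizing measure, and put $w_E=|E|_+\mu_E$. Define $u_E=Zw_E$ and $v_E=\log u_E$ on all of $X$, and let $K_E=E\cap\{u_E=1\}$. The function $v_E$ is 1-Lipschitz. We write $v=v_X$. By [B, Corollary 1 and Proposition 3],

$$w_E\text{ is the unique positive measure on }E\text{ whose potential is }\ge1\text{ on }E\text{ and }=1\text{ on its support.}\tag{1}$$

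**Lemma 1.** If finite sets $E_n\subseteq E$ converge to $E$ in Hausdorff distance, then $w_{E_n}\to w_E$ weakly and $u_{E_n}\to u_E$ uniformly.

*Proof.* Pushing $\mu_E$ to nearest points of $E_n$ shows that $|E_n|_+\to|E|_+$. Hence every weak limit point of $\mu_{E_n}$ is a minimizer, and so equals $\mu_E$. The potentials converge pointwise and are uniformly Lipschitz. ∎

Let $V\subseteq X$ be finite and contain the branch points of the subtree it spans. Then $V$ is a weighted tree. The inverse $Q$ of the positive definite matrix $(e^{-d(x,y)})_{x,y\in V}$ is given by [B, Proposition 9]:

$$Qf(x)=f(x)-\sum_{y\sim x}\frac{e^{d(x,y)}f(y)-f(x)}{e^{2d(x,y)}-1}.\tag{2}$$

This is checked at once on the functions $f=e^{-d(\cdot,z)}$.

**Lemma 2 (domination).** If $\sigma\ge0$ is finitely supported and $Z\sigma\ge1$ on $E$, then $u_E\le Z\sigma$ on $X$.

*Proof.* By Lemma 1 we may assume $E$ is finite. Choose $V$ to contain $E$, $\operatorname{supp}\sigma$ and any prescribed point. Put $f=u_E-Z\sigma$ on $V$. Since $f_+=0$ on $\operatorname{supp}w_E$ and $Q$ has nonpositive off-diagonal entries,

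$$f_+^\top Qf_+\le f_+^\top Qf=f_+^\top(w_E-\sigma)\le0 .$$

Hence $f_+=0$. ∎

For a component $C$ of $X\setminus\{x\}$, put $m_x(C)=\int_Ce^{-d(x,y)}w(dy)$. By dominated convergence, the one-sided derivative of $u$ at $x$ in the direction of $C$ is

$$\partial_Cu(x)=2m_x(C)-u(x).\tag{3}$$

If $x\in K$, these derivatives are nonnegative, so each $m_x(C)\ge\frac12$. Also $w(\{x\})+\sum_Cm_x(C)=1$. Therefore

$$x\in K\cap\mathrm{Sk}\ \Longrightarrow\ X\setminus\{x\}\text{ has two components, each with }m_x(C)=\tfrac12\text{ and }\partial_Cu(x)=0.\tag{4}$$

## 3. Proof of Theorem A

As in [B], we average over points surrounding $b$. If $z_1,\dots,z_n$ lie at distance $s$ from $b$, in distinct components of $X\setminus\{b\}$, then

$$\sum_ie^{-d(y,z_i)}\le e^{-d(y,b)}\big(e^s+(n-1)e^{-s}\big)\qquad\text{for all }y\in X.\tag{5}$$

Integrating against $w$ gives

$$u(b)\ge \frac n{e^s+(n-1)e^{-s}}.\tag{6}$$

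**(a)** Take $n=3$ and $s=\min(\tau(b),\log\sqrt2)$ in (6), and use $u(b)\le e^{d(x,b)}u(x)$.

**(b)** Let $r=d(x,b)$, which is positive by (a), and let $0<s\le\tau(b)$. Choose $z_1,z_2$ as above, in components not containing $x$. Put $\phi(y)=\frac12\sum_i e^{-d(y,z_i)}$.

On the component of $X\setminus\{x\}$ containing $b$, (5) gives $\phi(y)\le e^{-d(y,x)}e^r\cosh s$. On the other component, $\phi(y)=e^{-d(y,x)}e^{-r-s}$. Since $\int\phi\,dw\ge1$, (4) yields

$$\tfrac12\big(e^{-r-s}+e^r\cosh s\big)\ge1.\tag{7}$$

This is a quadratic inequality in $e^r$ with roots $e^{-s}/(1\pm\zeta)$, where $\zeta=\sqrt{(1-e^{-2s})/2}$. The smaller root is less than $1$. The larger root equals $\sqrt{1-2\zeta^2}/(1-\zeta)$. It increases until $\zeta=\frac12$, that is, until $s=\log\sqrt2$, and then decreases. Thus, for $r>0$,

$$(7)\text{ holds for all }s\in(0,h]\iff r\ge R_1(h).\tag{8}$$

This proves (b).

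**(c)** The hypothesis shows that $x$ is not a branch point. Let $y_\pm$ be points farthest from $x$ in the two components of $X\setminus\{x\}$, and put $\sigma=\frac12\sum_\pm e^{d(x,y_\pm)}\delta_{y_\pm}$. If $z$ projects to $b\in[y_-,y_+]$, then

$$Z\sigma(z)=e^{-d(z,b)}\cosh d(x,b).$$

Suppose $z\neq b$. By the choice of $y_\pm$, the segment continues beyond $b$, away from $x$, for a length at least $d(z,b)$. So $b$ is a branch point and $\tau(b)\ge\min(d(z,b),d(x,b))$. As $d(x,b)\ge R_2(\tau(b))>\tau(b)$, we get $d(z,b)\le\tau(b)$.

Thus $Z\sigma\ge1$ on $X$, and Lemma 2 gives $u(x)\le Z\sigma(x)=1$.

**(d)** Identify a segment of $X$ with $[0,L]$ and let $\pi$ be the projection onto it. Let $\nu$ be the image under $\pi$ of $e^{-d(y,\pi y)}w(dy)$. On the segment, $u(s)=\int e^{-|s-s'|}\nu(ds')$. So the second derivative of $u$ on $(0,L)$ is the measure $\eta=u\,ds-2\nu$.

Let $F=K\cap(0,L)$. By (4), both one-sided derivatives of $u$ vanish on $F$. Hence $\eta$ vanishes on every open or closed interval with endpoints in $F$. For $s\le s'$ in $F$, the set $[s,s']\setminus F$ is a countable disjoint union of such open intervals. So $\eta(F\cap[s,s'])=0$, and therefore $\eta|_F=0$. That is, $\nu|_F=\frac12\lambda|_F$.

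Since $F$ contains no branch point, $\nu|_F=w|_F$. Countably many open segments cover $\mathrm{Sk}$, and $w$ is carried by $S\subseteq K$. This proves (d).

**Optimality.** We use stars with centre $b$ and $\tau(b)=h$.

*For $R_0$,* take three legs of length $h$, forming a tripod $Y$, and a fourth leg of length $r\in(R_0(h),h)$. Suitable equal masses at the ends of $Y$ have potential $(e^s+2e^{-s})/(e^{\hat h}+2e^{-\hat h})\ge1$ at distance $s$ from $b$ in $Y$. If the fourth leg carried no mass, then $w=w_Y$ by (1). Lemma 2 would give $u\le e^{R_0(h)-r}<1$ at the end of that leg, which is impossible. So $d(b,S)\le r$.

*For $R_1$,* take legs of lengths $h,h,L$ with ends $z_1,z_2,z$, where $L$ is large. Let $x$ lie on the long leg at distance $r\in[R_1(h),L)$ from $b$, and put

$$\sigma=\tfrac12e^{L-r}\delta_z+\tfrac14e^{r+h}(\delta_{z_1}+\delta_{z_2}).$$

On the long leg, $Z\sigma=\cosh d(x,\cdot)$. At distance $s$ from $b$ on a short leg, $Z\sigma$ is the left side of (7). By (8) and Lemma 2, all these points $x$ lie in $K$. By (d), they lie in $S$.

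*For $R_2$,* take $n$ legs of length $h$ and one long leg. If an interior point of the long leg at distance $r$ from $b$ lies in $K$, then $u(b)\le\cosh r$ by (4). The bound (6) with $s=h$ tends to $e^h$ as $n\to\infty$. So any given $r<R_2(h)$ is excluded for large $n$. ∎

## 4. Proofs of Theorem B and Corollary C

We will use the bound $R_2(h)=h+\log(1+\sqrt{1-e^{-2h}})\le h+\sqrt{2h}$.

**Monotonicity.** Let $E$ be finite, take $V\supseteq E$ as in (2), and put $\varphi_t=t^{-1}\log u_{E,t}$. This function is 1-Lipschitz for $d$. For any 1-Lipschitz $\varphi$, formula (2) at scale $t$ reads

$$e^{-t\varphi(x)}\,Q_te^{t\varphi}(x)=1-\sum_{y\sim x}\frac{e^{t(d(x,y)+\varphi(y)-\varphi(x))}-1}{e^{2td(x,y)}-1}.\tag{9}$$

For $0\le a\le a'$ with $a'>0$, the ratio $(e^{ta}-1)/(e^{ta'}-1)$ is nonincreasing in $t$. This follows by logarithmic differentiation, since $z/(1-e^{-z})$ is increasing. So the right side of (9) is nondecreasing in $t$.

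Let $t<t'$. It follows that $Q_{t'}e^{t'\varphi_t}$ is a positive measure on $V$. Its potential at scale $t'$ is $e^{t'\varphi_t}$, which is at least $1$ on $E$. Lemma 2 gives $\varphi_{t'}\le\varphi_t$ on $V$, and hence on $X$, as $V$ may contain any given point.

If $w_{E,t}(\{x\})>0$, then $\varphi_t(x)=\varphi_{t'}(x)=0$. Now (9), together with $\varphi_{t'}\le\varphi_t$, gives $w_{E,t'}(\{x\})\ge w_{E,t}(\{x\})$. Letting $E\to X$ in Lemma 1, we obtain $w_t\le w_{t'}$, $S_t\subseteq S_{t'}$ and $K_t\subseteq K_{t'}$.

**The criterion.** Theorem A(b) gives $K_t\cap\mathrm{Sk}\subseteq\mathrm{Bad}$, because $R_1(h)/\sqrt h$ is bounded away from zero on bounded intervals.

Conversely, let $x\in\mathrm{Sk}$ satisfy $d(x,b)^2\ge\kappa\tau(b)$ for all $b$, with $\kappa>0$. Choose $0<\delta\le\kappa/2$ and a segment of length $4\delta$ centred at $x$. Let $x_\pm$ be its points at distance $\delta$ from $x$, and put $Y_\pm=\{z:x_\pm\in[x,z]\}$. Let $\nu_\pm$ be the uniform probability on a finite $\delta/2$-net of $Y_\pm$, each net having at most $n$ points. Put

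$$\sigma(dy)=\tfrac12e^{td(x,y)}(\nu_++\nu_-)(dy).$$

On $Y_\pm$ we have $Z_t\sigma\ge e^{t\delta/2}/(2n)$, which is at least $1$ for large $t$.

Any other point $z$ projects to some $b\in(x_-,x_+)$. With $r=d(x,b)$, we have $Z_t\sigma(z)=e^{-td(z,b)}\cosh(tr)$. If $z\ne b$, then $b$ is a branch point and $\tau(b)\le r^2/\kappa\le r/2<\delta$. The segment extends at least $\delta$ on both sides of $b$, so $d(z,b)\le\tau(b)$. For $t\ge8/\kappa$,

$$R_2(t\tau(b))\le tr/2+r\sqrt{2t/\kappa}\le tr.$$

So for large $t$ we have $Z_t\sigma\ge1$ on $X$ and $Z_t\sigma(x)=1$. By Lemma 2, $x\in K_t$.

Finally, Theorem A(d) gives $w_t(\mathrm{Sk})=\frac t2\lambda(K_t)$, and $\lambda(K_t)\uparrow\lambda(\mathrm{Bad})$. ∎

**Proof of Corollary C.** Start with a segment of length $L$. At step $n\ge1$, attach a segment of length $4^{-n}$ at a point $b_n$ of degree two. Choose the $b_n$ to be dense in every segment used. The completion $X$ is a compact ℝ-tree of length $L+\frac13$. Its branch points are the $b_n$, and they are dense.

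We have $\tau(b_n)\le\frac43\,4^{-n}$, so $\sum_nR_2(\tau(b_n))\le\frac49+\sqrt{8/3}<\frac52$. By Theorem A(c), $K$ contains all of the initial segment except a set of length less than $5$. Theorem A(d) and $|X|_+\le1+\lambda(X)/2$ give, for $L>5$,

$$\mu(\mathrm{Sk})\ge\frac{L-5}{L+3}.$$

Let $L\to\infty$. ∎

## 5. Stable trees

Until the last step we take $t=1$ and condition $T$ on its height. Let $\rho$ be the root and put $M=|T|_+=w(T)$.

We will count the tips that lie in $K$. Lemma 6 compares this count with an intensity, and Lemma 7 evaluates the intensity.

### 5.1 The law of the bars

A bar $\beta$ has a base $b_\beta$, a tip $p_\beta$ and a length $\ell_\beta$. Let $\beta(s)$ be its point at distance $s$ from the tip. Let $C_\beta$ be the component of $T\setminus\{b_\beta\}$ containing $p_\beta$.

The first bar has rank $0$. Bars with a common base other than $\rho$ are ranked $1,2,\dots$ by decreasing length. The *parent* of a bar of rank 1 is the bar whose interior contains its base. The parent of a bar of rank $j+1\ge2$ is the bar of rank $j$ with the same base.

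A child of $\beta$ with base $\beta(s)$ and length $h$ is recorded as $(s,h)$. The *address* of a bar is the sequence of these pairs along its ancestral line.

Put $\gamma_0=0$, and $\gamma_j=(j+1-\alpha)/(\alpha-1)$ for $j\ge1$. Note that $\gamma_j\le Dj$.

**Lemma 3.** The bars form the following branching process. A bar $\beta$ of length $\ell$ and rank $j$ receives an independent Poisson process of intensity

$$\Lambda_\beta=D\,h^{-2}\mathbf 1_{\{0<h<s<\ell\}}\,ds\,dh+\gamma_j\,h^{-1}\mathbf 1_{\{0<h<\ell\}}\,\delta_\ell(ds)\,dh .$$

Its children are all the points with $s<\ell$, together with the highest point with $s=\ell$, if there is one.

For $\alpha=2$ we have $\gamma_1=0$, and the second term never appears.

*Proof.* Let $\psi(z)=z^\alpha$, let $\Pi$ be its Lévy measure, and let $\mathbf N$ be the excursion measure of the tree. Then

$$\xi(h):=\mathbf N(\text{height}>h)=((\alpha-1)h)^{-1/(\alpha-1)},\qquad -\xi'=\xi^\alpha .$$

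Williams' decomposition [AD, Lemma 3.1 and Theorem 3.3] describes the subtrees grafted on the first bar, with $s$ the distance from its tip:

- If $\alpha=2$, they form a Poisson process of intensity $2\,ds\,\mathbf N(\cdot\,;\text{height}<s)$.
- If $\alpha<2$, there is a Poisson process of nodes $(s,z)$ of intensity $ds\,ze^{-z\xi(s)}\Pi(dz)$. Each node carries a Poisson process of subtrees of intensity $z\,\mathbf N(\cdot\,;\text{height}<s)$.

Given their heights, the subtrees are independent stable trees conditioned on those heights, so the description iterates. This settles $\alpha=2$.

For $\alpha<2$, integrate over $z$. The nodes whose $j$ largest heights are $h_1>\dots>h_j$ have intensity

$$\mathbf 1_{\{h_1<s\}}\,|\psi^{(j+1)}(\xi(h_j))|\,ds\prod_{i\le j}\xi(h_i)^\alpha dh_i .$$

For $j=1$ the density is $Dh_1^{-2}$. Dividing consecutive densities shows that $h_{j+1}$ has conditional density $\gamma_jh^{-1}(h/h_j)^{\gamma_j}$ on $(0,h_j)$. This is the law of the highest point of a Poisson process of intensity $\gamma_j\,dh/h$ on that interval. ∎

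Let $T_x=\{y:x\in[\rho,y]\}$. Let $H(x)=\max_{y\in T_x}d(x,y)$ and $W(x)=w(T_x)$.

Tips of bars longer than $\varepsilon$ are more than $\varepsilon$ apart, so there are finitely many such bars. Consequently every $x$ with $H(x)>0$ lies on a bar: otherwise it would lie in infinitely many sets $C_\beta$, all with $\ell_\beta\ge H(x)$. Thus $\mathrm{Sk}$ is the disjoint union of the interiors of the bars, and $H(\beta(s))=s$ for $s<\ell_\beta$. For $r>0$, the set $\{H\ge r\}$ is a finite union of compact segments in $\mathrm{Sk}\cup\{\rho\}$. By Lemma 3, the tips are dense in $T$.

### 5.2 Active bars

Put $q(z)=u(z)^{-1}\int_{T_z}e^{-d(z,y)}w(dy)$, so that $q\le W$. Integrating (3) gives

$$v(x)=v(y)+d(x,y)-2\int_{[x,y]}q\,d\lambda\qquad(y\in T_x).\tag{10}$$

In particular, if $C$ is a component of $T_x\setminus\{x\}$, then

$$v(x)\ge(1-2w(C))\,d(x,y)\qquad(y\in C).\tag{11}$$

Let $E$ be either $T$ or the set $E_r$ of tips of bars longer than $r$, where $0<r<H(\rho)$. Call a bar *$E$-active* if its tip lies in $K_E$. *Active* means $T$-active.

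**Lemma 4.** Let $p_\beta\in E$ and $0<s\le\ell_\beta$. Then $\beta$ is $E$-active if and only if $v_E(\beta(s))\le s$. If it is not $E$-active, then $w_E(C_\beta)=0$. The first bar is $E$-active, and so is the parent of any $E$-active bar.

*Proof.* If $\beta$ is $E$-active, the inequality follows from the Lipschitz property.

Suppose $\beta$ is not $E$-active, and that $K_E$ meets $C_\beta$. Choose $y\in K_E$ whose projection $b$ on $\beta$ is closest to $p_\beta$. No mass projects beyond $b$, and $d(b,y)\le d(b,p_\beta)$. So

$$v_E(p_\beta)=v_E(b)-d(b,p_\beta)\le d(b,y)-d(b,p_\beta)\le0,$$

a contradiction. Hence $w_E(C_\beta)=0$, and $v_E(\beta(s))=v_E(p_\beta)+s>s$.

The first bar is $E$-active because $w_E(T\setminus\{\rho\})>0$. If a child $(s,h)$ of $\beta$ is $E$-active, then $v_E(\beta(s))\le h<s$, so $\beta$ is $E$-active. ∎

**Lemma 5.** Almost surely:

- (i) $K$ is disjoint from $\mathrm{Sk}\cup\{\rho\}$;
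- (ii) $w$ has no atoms;
- (iii) the tip of every active bar lies in $S$.

*Proof.* (i) Fix a bar $\beta$ and a small rational $\delta>0$. Cut $\beta([\delta,\ell_\beta-\delta])$ into $n$ equal intervals. For large $n$, a given interval carries no child longer than $n^{-3/2}$ with probability at most $e^{-c'\sqrt n}$, where $c'>0$ depends only on $\ell_\beta$, $\delta$ and $\alpha$.

By Borel–Cantelli, for all large $n$ each interval contains a branch point with $\tau\ge n^{-3/2}$. Since $R_1(n^{-3/2})\sim n^{-3/4}$ eventually exceeds $\ell_\beta/n$, Theorem A(b) excludes all these intervals from $K$. So $K\cap\mathrm{Sk}=\emptyset$.

On the first bar, the children $\beta$ with $\ell_\beta>2d(\rho,b_\beta)$ have infinite total intensity. The sets $C_\beta$ are disjoint, so one of these children has $w(C_\beta)<\frac14$. Then (11) gives $v(b_\beta)>d(\rho,b_\beta)$, and so $v(\rho)>0$.

(ii) Suppose $w(\{y\})=a>0$. By (i), $y$ is a leaf other than $\rho$. Let $y_s$ be the point of $[\rho,y]$ at distance $s$ from $y$. The compact sets $T_{y_s}$ shrink to $\{y\}$ as $s\to0$. Thus $q(y_s)\to a$, and (10) gives $v(y_s)=(1-2a+o(1))s$.

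A component of $T_{y_s}\setminus\{y_s\}$ not containing $y$ has mass at most $W(y_s)-a=o(1)$. By (11), its height is at most $(1-a)s$ for all small $s$. So $y$ is the tip of a bar that has no child in $\{(1-a)s<h<s<\delta\}$, for some $\delta>0$.

Every such region has infinite intensity. Considering all bars and rational $a,\delta$ shows that this event has probability zero.

(iii) Suppose $p_\beta\in K\setminus S$. If $S$ meets $C_\beta$, choose $y\in S$ whose projection $b$ on $\beta$ is closest to $p_\beta$. Then $v(b)=d(b,p_\beta)\ge d(b,y)$. But $y\ne b$ by (i), and $q>0$ on $[b,y)$, so (10) gives $v(b)<d(b,y)$. This is a contradiction.

Hence $w(C_\beta)=0$, the bar $\beta$ is not the first bar, and $v(b_\beta)=\ell_\beta$. Shorter bars with the same base are inactive by Lemma 4. By (1), deleting $\beta$ and all its descendants does not change $w$.

So $\ell_\beta$ equals the value $v(b_\beta)$ computed in the pruned tree. The intensities in Lemma 3 are absolutely continuous in $h$, so almost surely no such bar exists. For rank 1 this follows from the Mecke formula [LP, Chapter 4]. For higher ranks it follows by conditioning on the pruned tree. ∎

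By (ii), $\omega(r):=\sup\{W(x):H(x)<r\}$ tends to $0$ as $r\to0$. By (i), $v$ is bounded away from $0$ on each $\{H\ge r\}$. Fix $r_0<H(\rho)$ with $\omega(r_0)\le\frac14$, and fix $c>0$ with $v>c$ on $\{H\ge r_0\}$.

Let $y\in S$ and $0<s\le c$. The ancestor $y_s$ at distance $s$ exists, since $d(\rho,y)\ge v(\rho)>c$. It satisfies $v(y_s)\le s$, so $H(y_s)<r_0$. With (11), this gives

$$W(y_s)\le\tfrac14,\qquad s\le H(y_s)\le2v(y_s)\le2s.\tag{12}$$

Let $N(\varepsilon)$ be the number of active bars longer than $\varepsilon$, and let $\varepsilon\le c/2$. By (12) and Lemma 4, the bar whose interior contains $y_{2\varepsilon}$ is active and longer than $\varepsilon$. Its tip is within $6\varepsilon$ of $y$. Together with Lemma 5(iii) and the separation of tips, this gives

$$\operatorname{cov}(S,12\varepsilon)\le N(\varepsilon)\le\operatorname{cov}(S,\varepsilon).\tag{13}$$

### 5.3 An exponential inequality

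Let $U_\beta$ be the set of $(s,h)$ with $h\ge v(\beta(s))$. If $\beta$ has a child $(\ell_\beta,h')$, remove from $U_\beta$ the points $(\ell_\beta,h)$ with $h\le h'$. By Lemma 4, $\Lambda_\beta(U_\beta)=0$ when $\beta$ is inactive.

Let $B$ be a deterministic Borel set of nonempty addresses. Let $N^B(\varepsilon)$ count the active bars longer than $\varepsilon$ with address in $B$, and put

$$A^B(\varepsilon)=\sum_\beta\Lambda_\beta\big\{(s,h)\in U_\beta:\ h>\varepsilon,\ \text{the address of }\beta\text{ followed by }(s,h)\text{ is in }B\big\}.$$

The next lemma is an analogue of the identities for Poisson hulls and stopping sets [Z, LM1, LM2]. We prove it directly.

**Lemma 6.** For all $\theta\in\mathbb R$ and $\varepsilon>0$,

$$\mathbb E\exp\big(\theta N^B(\varepsilon)-(e^\theta-1)A^B(\varepsilon)\big)\le1.$$

*Proof.* Fix $0<r<\min(\varepsilon,H(\rho))$. Keep only the bars longer than $r$, and restrict all intensities to $h>r$. Let $\mathcal F$ be the set of addresses of the $E_r$-active bars.

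Consider a possible finite family $F$ of addresses that contains the first bar and is closed under taking parents. It determines a finite tree. Let $v_F$ be the function $v_E$ for the set $E$ of its tips. Call $F$ *admissible* if $v_F=0$ at all these tips.

Suppose the bars of $F$ occur in $T$. We claim that $\mathcal F=F$ if and only if

- $F$ is admissible, and
- for each $\beta\in F$, every child $(s,h)$ of $\beta$ outside $F$ has $h<v_F(\beta(s))$.

If $\mathcal F=F$, then $v_{E_r}=v_F$ by (1), and Lemma 4 gives the two conditions. Conversely, the tips of such a child and of its descendants lie within $h$ of $\beta(s)$, so $v_F>0$ at them. Then (1) gives $v_{E_r}=v_F$, and so $\mathcal F=F$.

Define $U_\beta^F$ like $U_\beta$, using only $F$ and $v_F$. Given that the Poisson processes contain the points prescribed by $F$, the claim says that $\mathcal F=F$ exactly when $F$ is admissible and the sets $U^F_\beta$ contain no further point. Applying the multivariate Mecke formula [LP, Chapter 4] generation by generation gives

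$$\mathbb P(\mathcal F\in dF)=\mathbf 1_{\{F\text{ admissible}\}}\exp\Big(-\sum_{\beta\in F}\Lambda_\beta(U_\beta^F)\Big)\,\Gamma(dF).\tag{14}$$

Here $\Gamma$ assigns the measure $\Lambda_\beta^{\otimes n}/n!$ to the $n$ children in $F$ of each $\beta\in F$, at most one of which has $s=\ell_\beta$.

Now multiply the intensity by $e^\theta$ at those points with $h>\varepsilon$ whose address would lie in $B$. The new branching process is still finite. Indeed, when bars are revealed by decreasing length, $\gamma_j\le Dj$ shows that the total birth rate is at most a constant times the current number of bars.

So (14) also holds for the new process. Its law has total mass $1$, which says that

$$\mathbb E\exp\big(\theta N^B_r(\varepsilon)-(e^\theta-1)A^B_r(\varepsilon)\big)=1,$$

where $N_r^B$ and $A_r^B$ are defined with $v_{E_r}$ in place of $v$.

By Lemmas 1 and 2, $v_{E_r}\uparrow v$ as $r\downarrow0$. Only finitely many bars are longer than $\varepsilon$, and each has finite intensity on $\{h>\varepsilon\}$. Hence $N_r^B(\varepsilon)\to N^B(\varepsilon)$ and $A_r^B(\varepsilon)\to A^B(\varepsilon)$. Fatou's lemma finishes the proof. ∎

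### 5.4 Evaluating the intensity

Put

$$f_\varepsilon=\Big(\frac1{\max(\varepsilon,v)}-\frac1H\Big)_+,\qquad A_1(x,\varepsilon)=D\int_{T_x}f_\varepsilon\,d\lambda .$$

When $B$ consists of all nonempty addresses, $A^B(\varepsilon)=A_1(\rho,\varepsilon)+A_2(\varepsilon)$, where $A_2$ comes from the second term of the $\Lambda_\beta$. Write $L_\varepsilon=\log(1/\varepsilon)$.

**Lemma 7.** Almost surely, as $\varepsilon\to0$:

- (i) $\limsup A_1(x,\varepsilon)/L_\varepsilon\le2D\,W(x)$ for every $x$;
- (ii) $A_2(\varepsilon)\le O_r(1)+4D\,\omega(r)N(\varepsilon)$ for every $r\le r_0$;
- (iii) if $\operatorname{cov}(S,\varepsilon)=O(L_\varepsilon)$, then $\liminf A_1(\rho,\varepsilon)/L_\varepsilon\ge2DM$.

*Proof.* (i) Fix $r\le r_0$. The set $\{H\ge r\}$ has finite length and $v$ is bounded away from $0$ on it, so it contributes $O_r(1)$. Also $f_\varepsilon=0$ where $H\le\varepsilon$. Elsewhere (11) gives $v\ge(1-2W)H$, so

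$$f_\varepsilon\le\frac{2W}{(1-2\omega(r))H}.$$

For each $s$, the sets $T_z$ with $H(z)=s$ are disjoint. Therefore

$$\int_{T_x\cap\{\varepsilon<H<r\}}\frac WH\,d\lambda=\int_\varepsilon^r\sum_{z\in T_x,\ H(z)=s}W(z)\,\frac{ds}s\le W(x)\log\frac r\varepsilon .$$

Let $\varepsilon\to0$ and then $r\to0$.

(ii) An active bar of rank $j$ that is longer than $\varepsilon$ contributes at most $\gamma_j\log(\ell_\beta/v(b_\beta))$. Other bars contribute nothing. Active bars satisfy $\ell_\beta\ge v(b_\beta)$, so only finitely many have their base in $\{H\ge r\}$. These contribute $O_r(1)$.

Suppose $H(b)<r$, and that $b$ is the base of $n$ active bars longer than $\varepsilon$. Their ranks are $1,\dots,n$. By (11), each satisfies

$$\log\big(\ell_\beta/v(b)\big)\le-\log\big(1-2w(C_\beta)\big)\le4w(C_\beta).$$

Together they contribute at most $4Dn\,W(b)\le4Dn\,\omega(r)$. Sum over $b$.

(iii) Let $y\in S$. By (12), $q(y_s)\ge e^{-3s}W(y_s)>0$ for $0<s\le c$. For $2\varepsilon\le s\le c$, (10) and (12) give

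$$f_\varepsilon(y_s)\ge\frac1{v(y_s)}-\frac1s\ge\frac{s-v(y_s)}{s^2}\ge\frac{2e^{-3s}}s\int_0^1W(y_{as})\,da .$$

By Fubini's theorem,

$$\int f_\varepsilon\,d\lambda\ge\int w(dy)\int_0^c\frac{f_\varepsilon(y_s)}{W(y_s)}\,ds.$$

Hence $A_1(\rho,\varepsilon)\ge2D\int_0^1J_a(\varepsilon)\,da$, where

$$J_a(\varepsilon)=\int w(dy)\int_{2\varepsilon}^ce^{-3s}\,\frac{W(y_{as})}{W(y_s)}\,\frac{ds}s\ \ge0 .$$

Put $G_y(s)=-\log W(y_s)$, which is nonnegative and nonincreasing in $s$. Then

$$\int_{2\varepsilon}^c\big(G_y(as)-G_y(s)\big)\frac{ds}s\le\int_{2a\varepsilon}^{2\varepsilon}G_y(s)\frac{ds}s\le G_y(2a\varepsilon)\log\frac1a .$$

Using $z\ge1+\log z$, we obtain

$$J_a(\varepsilon)\ge M\log\frac c{2\varepsilon}-3cM-\log\frac1a\int G_y(2a\varepsilon)\,w(dy).$$

The set $T_{y_\delta}$ contains the closed ball of radius $\delta$ about $y$. Partitioning $S$ into sets of diameter at most $\delta$ therefore gives $\int W(y_\delta)^{-1}w(dy)\le\operatorname{cov}(S,\delta)$. By Jensen's inequality,

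$$\int G_y(\delta)\,w(dy)\le M\log\frac{\operatorname{cov}(S,\delta)}M=O\big(\log\log(1/\delta)\big).$$

So $\liminf J_a(\varepsilon)/L_\varepsilon\ge M$ for each $a\in(0,1)$. Fatou's lemma proves (iii). ∎

### 5.5 Proof of Theorem D

Fix any countable collection of sets $B$. By Lemma 6, Markov's inequality and Borel–Cantelli, almost surely, for each such $B$, each rational $\theta$ and all large integers $k$,

$$\theta N^B(e^{-k})\le(e^\theta-1)A^B(e^{-k})+2\log k.\tag{15}$$

Since the counts are monotone in $\varepsilon$, it suffices to find their asymptotics along $\varepsilon=e^{-k}$.

**Covering numbers.** Let $B$ consist of all nonempty addresses, so that $N^B=N-1$ for small $\varepsilon$. Use (15) with $\theta>0$ and Lemma 7(i),(ii). Letting $k\to\infty$, then $r\to0$, then $\theta\downarrow0$ gives

$$\limsup N(\varepsilon)/L_\varepsilon\le2DM.$$

In particular $A_2(\varepsilon)=o(L_\varepsilon)$. By (13), the hypothesis of Lemma 7(iii) now holds. Using (15) with $\theta\uparrow0$ gives the matching lower bound. With (13),

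$$\operatorname{cov}(S,\varepsilon)\sim N(\varepsilon)\sim2DM\log(1/\varepsilon).$$

This is (b) for $t=1$. The compact set $S$ has dimension zero, so it is totally disconnected. It has no isolated points, because $w$ has no atoms. With Lemma 5(i), this proves (a) for $t=1$.

**Equidistribution.** Let $\nu_\varepsilon=(2DL_\varepsilon)^{-1}\sum\delta_{p_\beta}$, summed over the bars longer than $\varepsilon$ with tip in $S$. By Lemma 5(iii), these are the active bars longer than $\varepsilon$, so $\nu_\varepsilon(T)\to M$.

Call $x=\beta(s_0)$ *rational* if $s_0\in(0,\ell_\beta)$ is rational. Almost surely no rational point is a branch point. Given such an $x$, choose a box with rational endpoints that contains the address of $\beta$ and that of no other bar. This is possible because only finitely many bars are longer than $\ell_\beta/2$.

Let $B$ consist of the addresses that begin with an element of this box followed by a pair with $s<s_0$. There are countably many possible sets $B$ of this form. The count $N^B(\varepsilon)$ differs by at most one from $2DL_\varepsilon\,\nu_\varepsilon(T_x)$, and $A^B(\varepsilon)\le A_1(x,\varepsilon)+A_2(\varepsilon)$. So (15) and Lemma 7(i) give

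$$\limsup\nu_\varepsilon(T_x)\le w(T_x)\qquad\text{for every rational }x.$$

Fix $\delta>0$. By (12), the open sets $T_x\setminus\{x\}$ with $x$ rational and $H(x)<\delta$ cover $S$. Any two sets $T_x$ are nested or disjoint. So finitely many disjoint sets $T_{x_i}$, each of diameter at most $2\delta$, cover $S$.

Since the total masses converge, the upper bounds force $\nu_\varepsilon(T_{x_i})\to w(T_{x_i})$ for each $i$. As $\delta$ is arbitrary, $\nu_\varepsilon\to w$ weakly. This is (c) for $t=1$.

**All scales.** Rescaling a stable tree conditioned on its height gives another such tree, and rescaling $\varepsilon$ changes $L_\varepsilon$ by a constant. So almost surely the conclusions hold for all rational $t$.

For general $t$, take rationals $t'<t<t''$. By Theorem B, the sets $S_t$ and the measures $w_t$ and $\nu_{t,\varepsilon}$ lie between their counterparts at $t'$ and $t''$. The total mass $|tT|_+$ is continuous in $t$, because the kernels at $t'$ and $t''$ differ by a factor of at most $e^{(t''-t')\operatorname{diam}T}$. Letting $t',t''\to t$ proves (a)–(c) for every $t$.

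Finally, the statement "(a)–(c) hold for all $t$" is invariant under rescaling of the tree. Integrating over the height shows that it holds $\mathbf N$-almost everywhere. The measure $\mathbf N$ is a mixture of rescaled copies of the law of the tree of mass one. So the statement also holds almost surely for the tree conditioned on its mass. ∎
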